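\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sym}{\mathbb{S}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\rS}{S}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\EZ}{EZ}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\tc}{tc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mom}{mom}
\DeclareMathOperator{\sign}{sign}

\title{Surjections, configuration spaces, and the rule of signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Medina-Mardones, Pizzi and Salvatore: the surjection complexes, the Barratt--Eccles complexes and the singular chains of Euclidean configuration spaces are joined by equivariant quasi-isomorphisms of $E_\infty$-coalgebras that respect complexity.
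The underlying spaces are compared by explicit maps and explicit homotopies.
Descartes' rule of signs takes the place of complete graph posets, little cubes and homotopy colimits.
\end{abstract}

\maketitle

\section{Introduction}

The cochains of a space form an $E_\infty$-algebra, which by a theorem of Mandell \cite{Man} is a complete homotopy invariant of nilpotent spaces of finite type.
To compute with this algebra one wants a small model of the space.
For the space $\Conf_r(\R^d)$ of $r$ distinct labeled points in $\R^d$, two such models are in use.
One is the stage $E_d(r)$ of Smith's filtration of the Barratt--Eccles simplicial set \cite{BE,Smi}.
The other is a multisimplicial set $\Sur_d(r)$ whose chains form the surjection complex of McClure and Smith \cite{MS03}.

Medina-Mardones, Pizzi and Salvatore \cite{MPS} put an $E_\infty$-coalgebra structure on the normalized chains of every multisimplicial set.
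Their main theorem says that
\[
\N\Sur_d(r), \qquad \N E_d(r), \qquad \rS\Conf_r(\R^d)
\]
are joined by zig-zags of $\sym_r$-equivariant quasi-isomorphisms of $E_\infty$-coalgebras, compatibly with increasing $d$.
They also factor the table completion map of Berger and Fresse \cite{BF} through a weak equivalence $\tc$ from the diagonal of $\Sur_d(r)$ to $E_d(r)$.
Our objective is a simpler proof of both statements, which together form Theorem~\ref{t:main}.

The difficulty lies in showing that the three spaces have the same homotopy type.
This goes back to \cite{Smi,Kas,Ber} for $E_d(r)$ and to \cite{MS03,MS04} for $\Sur_d(r)$.
The proof in \cite{MPS} imports decompositions of both models into contractible pieces indexed by Berger's poset of complete graphs.
It also imports a decomposition of the space of little cubes indexed by a larger poset \cite{BFV}, the equivalence of the two posets, and a comparison of colimits with homotopy colimits.
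The most economical complete treatment known to us is that of Beuckelmann and Moerdijk \cite{BM}, who also fill gaps in the older literature.
They too relate each space to the complete graph poset through a homotopy colimit.
Schlichtkrull \cite{Sch} gives another comparison of the posets.
These last two papers obtain equivalences of operads; operadic composition is not part of the theorem of \cite{MPS}, and we make no claim about it.

We use instead two direct maps
\[
|\Sur_d(r)| \xrightarrow{\ \tc\ } |E_d(r)| \xleftarrow{\ \ord\ } \Conf_r(\R^d).
\]
A point of $|E_d(r)|$ is an ordering of $\{1,\dots,r\}$ that varies with a time $t \in [0,1]$, each pair changing its relative order fewer than $d$ times.
A configuration in $\R^d$ is a tuple of distinct polynomials of degree less than $d$, and $\ord$ orders them by their values at $t$.
A homotopy inverse records the first $d$ moments of the position of each label (\S\ref{ss:simplicial}).
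A point of $|\Sur_d(r)|$ is a schedule for $r$ jobs of unit length, and a homotopy inverse of $\tc$ reads a varying ordering as a list of priorities (\S\ref{ss:multisimplicial}).

The passage to chains is also short.
All three complexes map to the singular multisimplicial chains of $|E_d(r)|$ in $r+1$ directions, and no model structure on multisimplicial sets is needed.
Apart from the $E_\infty$-structure on simplices \cite{Med}, which is needed to state the theorem, we quote only standard facts on realizations and chains, the Eilenberg--Zilber theorem, and Descartes' rule.

Several ingredients are borrowed.
Describing realizations by step functions is standard; see \cite{Dri} and, for surjections, \cite{MS03,Sal}.
Lemma~\ref{l:deformation} is an Alexander trick, and is the continuous form of a chain homotopy of Berger and Fresse \cite[\S1]{BF}.
They use that homotopy to show that table completion and table reduction are inverse filtered chain equivalences, and our inverse of $\tc$ is a continuous analogue of table reduction.
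Lemma~\ref{l:signs} is a classical variation diminishing property \cite{Kar}, whose proof we include.
For $r=2$, the sphere of step functions and its moments are familiar from the Hobby--Rice theorem \cite{HR}; see \cite[\S3]{Tab}.
For $d=2$, the map $\ord$ records part of the allowable sequence of Goodman and Pollack \cite{GP}.
To our knowledge, the resulting proof for all $r$ and $d$ is new.

\section{Multisimplicial chains}

This section recalls the definitions of \cite{MPS}.
Chains have coefficients in a commutative ring $\Bbbk$.

\subsection{Realizations}

Let $J$ be a finite non-empty ordered set of \emph{directions}.
A \emph{$J$-fold multisimplicial set} $X$ is a presheaf on the power $\triangle^J$ of the simplex category.
Its realization $|X|$ has one cell $\prod_{j} |\triangle^{n_j}|$ for each non-degenerate multisimplex of degree $(n_j)_{j \in J}$.
We give the cells their product orientations and write $\N X$ for the cellular chains.
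Equivalently, $\N X$ is the total complex of $\Bbbk[X]$ normalized in every direction.
The functor $\N$ preserves colimits, and its values on representable objects are the complexes $\bigotimes_j \N\triangle^{n_j}$.

For a space $T$, the continuous maps $\prod_j |\triangle^{n_j}| \to T$ form a multisimplicial set $\Sing^J T$, and we put $\rS^J T = \N\Sing^J T$.
With a single direction this is the normalized singular complex $\rS T$.

\subsection{$E_\infty$-structure}\label{ss:structure}

Let $(C,\Delta,\epsilon)$ be a counital coalgebra in chain complexes, and write $L = \epsilon \otimes \id$ and $R = \id \otimes \epsilon$.
An \emph{$\mathcal M$-bialgebra} structure on $C$ is a degree $1$ map $\ast \colon C \otimes C \to C$ whose boundary is $L - R$ and which satisfies $\epsilon \circ \ast = 0$.
By \cite{Med}, the operations with one input generated by $\Delta$, $\epsilon$ and $\ast$ form an $E_\infty$-operad $\mathrm U\mathcal M$, and the Alexander--Whitney coproduct, the augmentation and the join make $\N\triangle^n$ an $\mathcal M$-bialgebra, naturally in $[n]$.
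An \emph{$E_\infty$-coalgebra} will mean a $\mathrm U\mathcal M$-coalgebra.

Following \cite{MR}, give the tensor product of two $\mathcal M$-bialgebras the usual coalgebra structure and the product $L \otimes \ast + \ast \otimes R$, applied after exchanging the middle factors.
The counit annihilates this product, and its boundary is
\[
L \otimes (L-R) + (L-R) \otimes R = L \otimes L - R \otimes R,
\]
as required.
The complexes $\bigotimes_j \N\triangle^{n_j}$ are therefore natural $\mathcal M$-bialgebras.
Operations with one input extend to colimits, so every $\N X$ is a natural $E_\infty$-coalgebra.

On $\N\triangle^0 = \Bbbk$ we have $\ast = 0$ and $L = R = \id$.
Hence inserting a factor $\N\triangle^0$ anywhere in a tensor product does not change the structure.

\section{Comparison with singular chains}

\subsection{The diagonal}\label{ss:diagonal}

The diagonal of $X$ is the simplicial set with $X^{\mathrm D}_n = X_{n,\dots,n}$.
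We use three classical facts; the first two follow by iteration from the case of two directions.
\begin{enumerate}
\item[(i)] The map $(x,t) \mapsto (x,t,\dots,t)$ is a homeomorphism $|X^{\mathrm D}| \to |X|$ \cite[\S1]{Qui}.
\item[(ii)] The shuffle map $\EZ \colon \N X \to \N X^{\mathrm D}$ is a natural quasi-isomorphism \cite[\S2]{DP}. It preserves $\Delta$ and $\epsilon$ on representable objects \cite[\S17]{EM}, hence on all $X$.
\item[(iii)] For a simplicial set $Y$, the natural map $\N Y \to \rS|Y|$ is a quasi-isomorphism.
\end{enumerate}

\subsection{Adding directions}

For $J \subseteq K$, let $\iota \colon \rS^J T \to \rS^K T$ regard a singular multisimplex as having degree $0$ in the new directions.
Let $\eta \colon \N X \to \rS^J|X|$ send a multisimplex to its characteristic map.

\begin{lemma}\label{l:chains}
The natural maps $\iota$ and $\eta$ are quasi-isomorphisms of $E_\infty$-coalgebras.
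\end{lemma}

\begin{proof}
The map $\iota$ preserves the structure by the last observation of \S\ref{ss:structure}, and $\eta$ does because it is induced by a multisimplicial map.

For $\iota$, the two-out-of-three property lets us assume $J = \{j\}$.
Filter $\rS^K T$ by the total degree in the directions other than $j$, so that the bottom stage is $\rS^J T$.
Fixing the degrees in those directions in $\Sing^K T$ leaves the singular set of a mapping space $T^P$, with $P$ a product of simplices.
The inclusion of constant maps $T \to T^P$ is a homotopy equivalence, natural in $P$.
As normalization is exact, the $E^1$-page is the normalization of the constant multisimplicial module $H_*(T)$.
This is $H_*(T)$ concentrated in filtration $0$, so $\iota$ is a quasi-isomorphism.

For $\eta$, let $e \colon \rS^J T \to \rS T$ be $\EZ$ followed by the restriction of maps $|\triangle^n|^J \to T$ to the diagonal.
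It is a left inverse of $\iota \colon \rS^{\{j\}} T \to \rS^J T$, hence a quasi-isomorphism.
For $T = |X|$, naturality of $\EZ$ identifies $e \circ \eta$ with
\[
\N X \to \N X^{\mathrm D} \to \rS|X^{\mathrm D}| \cong \rS|X|,
\]
which is a quasi-isomorphism by \S\ref{ss:diagonal}.
\end{proof}

\section{Models of configuration spaces}

Fix integers $r,d \geq 1$.
We first describe both models as spaces of step functions and prove two lemmas about such functions.
We then compare the simplicial model with the configuration space, and the multisimplicial model with the simplicial one.
The last subsection passes to chains.

\subsection{Words and complexity}\label{ss:words}

For a word $f$, let $[f]$ be the \emph{reduced} word obtained by merging equal adjacent letters.
Write $a \preceq b$ if $a$ is obtained from $b$ by deleting letters.
Then $f \preceq g$ implies $[f] \preceq [g]$, and so
\begin{equation}\label{e:concat}
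[f] \preceq [f'] \quad\Longrightarrow\quad [fg] \preceq [f'g].
\end{equation}
Reduced words in a two-letter alphabet alternate.
For these, $a \preceq b$ holds exactly when $a = b$ or $a$ is shorter than $b$.
If $a$ is non-empty, let $a^+$ be the alternating word obtained by appending one letter.
Then $a \preceq b$ is equivalent to $a^+ \preceq b^+$.

We write elements of $\sym_r$ as lists of the labels $1,\dots,r$.
An $n$-simplex of $E(r)$ is a sequence $w = (\sigma_0,\dots,\sigma_n)$ of such lists; faces delete a term and degeneracies repeat one.
For $i \neq j$, let $w_{ij}$ be the word recording, for each $\sigma_k$, which of $i$ and $j$ comes first.
The simplicial subset $E_d(r)$ is defined by requiring every $[w_{ij}]$ to have length at most $d$.

The multisimplicial set $\Sur(r)$ has directions $1,\dots,r$.
A multisimplex of degree $(n_1,\dots,n_r)$ is a word $u$ in which each label $i$ occurs $n_i+1$ times.
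Faces and degeneracies in direction $i$ delete or repeat an occurrence of $i$.
Let $u_{ij}$ be the subword formed by all occurrences of $i$ and $j$.
Then $\Sur_d(r)$ is defined by requiring every $[u_{ij}]$ to have length at most $d+1$.

The group $\sym_r$ acts on both models by relabeling.
On $\Sur_d(r)$ this permutes the directions, so the action on $\N\Sur_d(r)$ carries the Koszul sign for permuting the factors of a cell.

\subsection{Step functions}

A \emph{step function} on an interval is a function that is constant on each piece of a partition into finitely many intervals.
We ignore values at finitely many points, and define the distance between two step functions as the measure of the set where they differ.
A word with a non-negative length assigned to each of its entries determines a step function, which depends continuously on the lengths.
Each step function $f$ arises from exactly one reduced word $[f]$ with positive lengths.
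The notation of \S\ref{ss:words} thus extends to step functions.

Let $\fE_d$ be the space of step functions $w \colon [0,1] \to \sym_r$ for which every $[w_{ij}]$ has length at most $d$.
Let $\fX_d$ be the space of step functions $c \colon [0,r] \to \{1,\dots,r\}$ that take each value on a set of measure $1$, and for which every $[c_{ij}]$ has length at most $d+1$.

\begin{lemma}
There are equivariant homeomorphisms $|E_d(r)| \cong \fE_d$ and $|\Sur_d(r)| \cong \fX_d$, compatible with increasing $d$.
\end{lemma}

\begin{proof}
In the simplex $(\sigma_0,\dots,\sigma_n)$, use the barycentric coordinates as the lengths of the $\sigma_k$.
In the cell of a word $u$, use the barycentric coordinates of the $i$th factor as the lengths of the occurrences of $i$.
The identifications in the realizations delete entries of length zero and merge equal neighbors, so we obtain continuous bijections.
Every change of entry in a word is detected by some pair $i,j$, so both models have finitely many cells.
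The bijections therefore go from compact spaces to metric spaces.
\end{proof}

In particular, continuity of maps and homotopies on these spaces can be checked on closed cells.

\subsection{Deformation to the identity}

\begin{lemma}\label{l:deformation}
Let $\phi \colon \fE_d \to \fE_d$ be a continuous equivariant map with $[\phi(w)_{ij}] \preceq [w_{ij}]$ for all $w$ and all $i \neq j$.
Then $\phi$ is equivariantly homotopic to the identity.
\end{lemma}

\begin{proof}
We apply $\phi$ to a growing initial segment.
For $0 < s \leq 1$ define $w^s \in \fE_d$ by $w^s(t) = w(st)$, and put
\[
H_s(w)(t) =
\begin{cases}
\phi(w^s)(t/s) & t < s, \\
w(t) & t > s.
\end{cases}
\]
By \eqref{e:concat} we have $[H_s(w)_{ij}] \preceq [w_{ij}]$, so $H_s(w) \in \fE_d$.
Cutting, rescaling and concatenating change lengths continuously, so $H$ is continuous for $s > 0$.
Since $H_s(w)$ is within distance $s$ of $w$, it extends continuously by $H_0 = \id$.
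Finally $H_1 = \phi$.
\end{proof}

\subsection{The rule of signs}

Descartes' rule states that the number of positive roots of a non-zero real polynomial, counted with multiplicity, is at most the number of sign changes in its sequence of non-zero coefficients.
Below, signs of functions are regarded as step functions on $[0,1]$.

\begin{lemma}\label{l:signs}
Let $f \colon [0,1] \to \R \setminus \{0\}$ be a step function with fewer than $d$ sign changes, and put
\[
m_k = \int_0^1 f(t)\, t^k \, dt, \qquad P(t) = \sum_{k=0}^{d-1} m_k t^k.
\]
Then $P \neq 0$ and $[\sign P] \preceq [\sign f]$.
\end{lemma}

\begin{proof}
We may assume that $f$ is positive near $0$.
Let $t_1 < \dots < t_n$ be the points where it changes sign.
Given exponents $0 \leq k_0 < \dots < k_n$, linear algebra provides a non-zero polynomial $g = \sum_{l=0}^n g_l t^{k_l}$ vanishing at $t_1,\dots,t_n$.
By Descartes' rule these roots are simple, there are no other positive roots, and the $g_l$ are non-zero with alternating signs.
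Normalize $g$ so that $g_0 > 0$.
Then $g$ has the same sign as $f$, so $\sum_l g_l m_{k_l} = \int_0^1 fg > 0$.
Therefore
\begin{equation}\label{e:moments}
(-1)^l m_{k_l} > 0 \quad \text{for some } l.
\end{equation}

Since $n < d$, taking $k_l = l$ shows that $P \neq 0$.
Let $a$ be the reduced word of signs of the non-zero coefficients of $P$, in order of increasing degree.
By \eqref{e:moments}, $a$ does not contain the word ${-}{+}{-}\cdots$ of length $n+1$.
Hence it is a subword of the word ${+}{-}{+}\cdots$ of that length, which is $[\sign f]$.
Finally, $[\sign P]$ begins with the same letter as $a$ and, by Descartes' rule, is no longer than $a$.
So $[\sign P] \preceq a \preceq [\sign f]$.
\end{proof}

\subsection{Simplicial model}\label{ss:simplicial}

Let $\gamma(t) = (1,t,\dots,t^{d-1})$.
For $x \in \Conf_r(\R^d)$, let $\ord(x)(t)$ list the labels $i$ in increasing order of $\langle x_i, \gamma(t) \rangle$.
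For $i \neq j$ the polynomial $\langle x_j - x_i, \gamma(t) \rangle$ is non-zero and has fewer than $d$ roots, so this defines
\[
\ord \colon \Conf_r(\R^d) \to \fE_d.
\]
If $x^n \to x$ and $t$ is not one of these finitely many roots, then $\ord(x^n)(t) = \ord(x)(t)$ for large $n$.
Thus $\ord$ is continuous, by dominated convergence.
It is equivariant, and it is compatible with the inclusions $\R^d \subset \R^{d+1}$, since appending a zero coefficient does not change a polynomial.

For $w \in \fE_d$, let $h_i(t) \in \{1,\dots,r\}$ be the position of $i$ in the list $w(t)$, and put
\[
\mom(w)_i = \int_0^1 h_i(t)\, \gamma(t) \, dt.
\]
This defines an equivariant Lipschitz map $\mom \colon \fE_d \to (\R^d)^r$.

\begin{theorem}\label{t:ord}
The map $\ord$ is an equivariant homotopy equivalence, with homotopy inverse $\mom$.
\end{theorem}

\begin{proof}
Let $w \in \fE_d$ and $y = \mom(w)$.
The function $f = h_j - h_i$ is positive where $w_{ij} = i$ and negative where $w_{ij} = j$.
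Lemma~\ref{l:signs} applies to it, with $P(t) = \langle y_j - y_i, \gamma(t) \rangle$.
It shows that $y$ is a configuration and that $[\ord(y)_{ij}] \preceq [w_{ij}]$.
Hence $\ord \circ \mom \simeq \id$ by Lemma~\ref{l:deformation}.

If $w = \ord(x)$, then
\[
\langle x_j - x_i,\, y_j - y_i \rangle
= \int_0^1 \langle x_j - x_i, \gamma(t) \rangle \, \big(h_j(t) - h_i(t)\big) \, dt > 0,
\]
because the two factors in the integrand have the same sign.
So no convex combination of $x_j - x_i$ and $y_j - y_i$ vanishes.
The segment from $x$ to $y$ therefore stays in $\Conf_r(\R^d)$, and gives an equivariant homotopy $\id \simeq \mom \circ \ord$.
\end{proof}

\subsection{Multisimplicial model}\label{ss:multisimplicial}

An $n$-simplex of $\Sur(r)^{\mathrm D}$ is a word $u$ containing every label $n+1$ times.
The equivariant simplicial map $\tc \colon \Sur(r)^{\mathrm D} \to E(r)$ of \cite{MPS} sends $u$ to $(\sigma_0,\dots,\sigma_n)$, where $\sigma_k$ lists the labels in the order of their $(k+1)$st occurrences.

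Think of $c \in \fX_d$ as a schedule for $r$ jobs, each needing one unit of work, and let $q_i(t)$ be the first time at which job $i$ has received $t$ units.
Then the realization of $\tc$ sends $c$ to the step function $w = \tc(c)$ such that
\[
w(t) \text{ lists the labels in increasing order of } q_i(t).
\]
Indeed, at the point with barycentric coordinates $(\ell_0,\dots,\ell_n)$ of a diagonal simplex, the $(k+1)$st occurrence of every label has length $\ell_k$.
So $q_i(t)$ lies in that occurrence of $i$ when $\ell_0 + \dots + \ell_{k-1} < t < \ell_0 + \dots + \ell_k$.

For $0 \leq s < 1$, let $c^{>s}$ be what remains of $c$ after deleting the first $s$ units of every job.
We claim that
\begin{equation}\label{e:tail}
\big[\, (w|_{[0,s]})_{ij} \ (c^{>s})_{ij} \,\big] \preceq [c_{ij}].
\end{equation}
The function $q = \min(q_i,q_j)$ is strictly increasing, and $w_{ij}(t) = c(q(t))$ for all but finitely many $t$.
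So the first factor is read off $c_{ij}$, in order, before time $q(s)$, and the second is read off after time $q(s)$.
This proves \eqref{e:tail}.
Taking $s$ inside the last step of $w$, and noting that $c^{>s}$ contains both $i$ and $j$, we get
\begin{equation}\label{e:tc}
[\tc(c)_{ij}]^+ \preceq [c_{ij}].
\end{equation}
Applied to interior points of simplices, this shows that $\tc$ maps $\Sur_d(r)^{\mathrm D}$ to $E_d(r)$.

Conversely, any $w \in \fE_d$ determines a schedule $b = \tr(w)$ on $[0,r]$ by the rule
\[
b(t) \text{ is the first unfinished job in the list } w(t/r).
\]
The total time equals the total work, so every job is finished by time $r$.
Explicitly, if $w$ is given by $(\sigma_0,\dots,\sigma_n)$ with lengths $\ell_0,\dots,\ell_n$, then $b$ is given by the concatenated word $\sigma_0 \cdots \sigma_n$ with lengths assigned from left to right.
The occurrence of $i$ in $\sigma_k$ receives $\min(1 - \alpha,\, r\ell_k - \beta)$, where $\alpha$ is the length already assigned to the label $i$ and $\beta$ the length already assigned within $\sigma_k$.
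This formula shows that $\tr$ is continuous.

While $i$ and $j$ are both unfinished, $b(t) \in \{i,j\}$ implies $b(t) = w_{ij}(t/r)$.
Hence, if neither job is finished before time $rs$, then
\begin{equation}\label{e:head}
\big[(b|_{[0,rs]})_{ij}\big] \preceq \big[(w|_{[0,s]})_{ij}\big].
\end{equation}
Take $rs$ to be the moment at which the first of the two is finished, say $i$.
The word $a$ on the left of \eqref{e:head} then ends in $i$, and only $j$ occurs in $b_{ij}$ afterwards.
So $[b_{ij}] = a^+$, and
\begin{equation}\label{e:tr}
[\tr(w)_{ij}] \preceq [w_{ij}]^+.
\end{equation}
Thus $\tr$ is an equivariant map $\fE_d \to \fX_d$.

\begin{theorem}\label{t:tc}
The map $\tc \colon \fX_d \to \fE_d$ is an equivariant homotopy equivalence, with homotopy inverse $\tr$.
\end{theorem}

\begin{proof}
By \eqref{e:tc} and \eqref{e:tr} we have $[\tc(\tr w)_{ij}]^+ \preceq [w_{ij}]^+$.
Hence $\tc \circ \tr \simeq \id$ by Lemma~\ref{l:deformation}.

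For the other composite, let $c \in \fX_d$, $w = \tc(c)$ and $b = \tr(w)$.
For $0 \leq s < 1$, let $\alpha_i$ be the work that $b$ has done on job $i$ by time $rs$.
Define $G_s(c)$ to be $b|_{[0,rs]}$ followed by $c^{>s}$, where each step of $c^{>s}$ with label $i$ is rescaled by the factor
\[
\frac{1 - \alpha_i}{1 - s}.
\]
Every job then receives one unit of work, and $G_0(c) = c$.

We check that $[G_s(c)_{ij}] \preceq [c_{ij}]$, so that $G_s(c) \in \fX_d$.
If $\alpha_i < 1$ and $\alpha_j < 1$, this follows from \eqref{e:head}, \eqref{e:concat} and \eqref{e:tail}.
Otherwise say $\alpha_i = 1$.
The schedules $G_s(c)$ and $b$ agree up to time $rs$, after which both spend no time on $i$ and time $1 - \alpha_j$ on $j$.
So, by \eqref{e:tr} and \eqref{e:tc},
\[
[G_s(c)_{ij}] = [b_{ij}] \preceq [w_{ij}]^+ \preceq [c_{ij}].
\]

The schedule $b$ and the numbers $\alpha_i$ depend continuously on $(s,c)$.
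On a closed cell of $\fX_d$, the remainder $c^{>s}$ is given by a fixed word with continuously varying lengths.
Hence $G$ is continuous for $s < 1$.
Since $G_s(c)$ is within distance $r(1-s)$ of $b$, it extends continuously by $G_1 = \tr \circ \tc$.
The construction commutes with relabeling.
\end{proof}

\subsection{The zig-zag and table completion}

We now also allow $d = \infty$, meaning the union over all finite $d$.
Let $K = \{0 < 1 < \dots < r\}$ and
\[
C_d(r) = \rS^K |E_d(r)|.
\]
An element $g \in \sym_r$ acts on this complex by $f \mapsto \pm\, g \circ f \circ g^{-1}$.
On the right, $g$ permutes the factors $1,\dots,r$ of a product of simplices, and the sign is the Koszul sign of that permutation.

We also recall table completion from \cite[\S\S2.1, 3.1]{BF}.
A non-degenerate word $u$ of degree $(n_1,\dots,n_r)$ determines a simplicial map $\tau_u \colon \prod_i \triangle^{n_i} \to E(r)$.
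It sends the vertex $(k_1,\dots,k_r)$ to the subword of $u$ formed by the $(k_i+1)$st occurrence of each $i$.
The chain $\TC(u)$ is the image under $\N(\tau_u) \circ \EZ$ of the oriented top cell.
The orientation chosen in \cite{BF} can differ from the product orientation, and we identify their generator $u$ with the correspondingly oriented cell in $\N\Sur(r)$.

\begin{theorem}\label{t:main}
Let $r \geq 1$ and $1 \leq d \leq \infty$.
\begin{enumerate}
\item[(a)] Each of $\N\Sur_d(r)$, $\N E_d(r)$ and $\rS\Conf_r(\R^d)$ maps to $C_d(r)$ by an $\sym_r$-equivariant quasi-isomorphism of $E_\infty$-coalgebras. These maps commute with the inclusions given by increasing $d$.
\item[(b)] The map $\tc$ restricts to an equivariant weak equivalence $\Sur_d(r)^{\mathrm D} \to E_d(r)$, and $\TC = \N(\tc) \circ \EZ$. In particular, $\TC \colon \N\Sur_d(r) \to \N E_d(r)$ is a quasi-isomorphism of counital coalgebras.
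\end{enumerate}
\end{theorem}

\begin{proof}
Suppose first that $d$ is finite, and put $J = \{1,\dots,r\}$.
The maps in (a) are
\begin{gather*}
\N\Sur_d(r) \xrightarrow{\ \eta\ } \rS^J \fX_d \xrightarrow{\ \tc\ } \rS^J \fE_d \xrightarrow{\ \iota\ } C_d(r), \\
\N E_d(r) \xrightarrow{\ \eta\ } \rS^{\{0\}} \fE_d \xrightarrow{\ \iota\ } C_d(r), \\
\rS\Conf_r(\R^d) \xrightarrow{\ \ord\ } \rS^{\{0\}} \fE_d \xrightarrow{\ \iota\ } C_d(r).
\end{gather*}
Every arrow is compatible with increasing $d$, and is a quasi-isomorphism of $E_\infty$-coalgebras by Lemma~\ref{l:chains} and Theorems~\ref{t:ord} and~\ref{t:tc}.
If a word has characteristic map $\chi$, then its relabeling by $g$ has characteristic map $g \circ \chi \circ g^{-1}$.
The Koszul signs on source and target agree, so the first composite is equivariant.
The other two are equivariant because their images have degree $0$ in all the directions that $\sym_r$ permutes.

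The weak equivalence in (b) is Theorem~\ref{t:tc}.
The diagonal of the multisimplicial map representing a word $u$ is a map $u^{\mathrm D} \colon \prod_i \triangle^{n_i} \to \Sur(r)^{\mathrm D}$.
The maps $\tc \circ\, u^{\mathrm D}$ and $\tau_u$ agree on vertices, so they are equal, a simplex of $E(r)$ being determined by its vertices.
Naturality of $\EZ$ gives $\TC = \N(\tc) \circ \EZ$, and the last assertion follows from \S\ref{ss:diagonal}(ii).

Finally, every compact subset of $|\Sur(r)|$, $|E(r)|$ or $\Conf_r(\R^\infty)$ lies in a finite stage.
The chain complexes and homotopy groups for $d = \infty$ are therefore the direct limits of those for finite $d$, which proves the remaining case.
\end{proof}

\begin{remark}
In (a), each map is both a morphism of $E_\infty$-coalgebras and an equivariant chain map.
One cannot also require $\sym_r$ to act on $\N\Sur(r)$ by automorphisms of the structure of \cite{MPS}, since that structure depends on the order of the directions.
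For instance, the operation $\Delta_1 = (\ast \otimes \id)(23)(\Delta \otimes \id)\Delta$ satisfies, modulo $2$,
\[
\Delta_1(1212) = (121 + 212) \otimes 1212, \qquad
\Delta_1(2121) = 2121 \otimes (121 + 212).
\]
In \cite{MPS}, simplicial chains are included along direction $1$, which $\sym_r$ does not fix.
The extra direction $0$ makes all three maps equivariant for a single action on their target.
\end{remark}

\end{document}
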